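# Formal Integration and Higher-Form Connections without Hypercoverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk, Müller, Nuiten and Szabo attach an Atiyah $L_\infty$-algebroid to every map from a smooth manifold to a stack with deformation theory, and show that this differentiation functor has a fully faithful left adjoint. We give a short proof of their theorem. It invokes neither the Lurie–Pridham theorem nor its version for algebroids, and it uses no hypercoverings or formally smooth $\infty$-groupoids. One clause of the original statement, the description of the essential image, fails for infinite-dimensional Lie algebras; we prove it in corrected form. Our formula for the left adjoint also gives a short proof that derived geometric connections on higher $\mathrm U(1)$-bundles agree with Čech–Deligne connections.

## 1 Introduction

### 1.1 Towards a direct integration

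A connection on a principal bundle over a manifold $M$ is a splitting of its Atiyah algebroid. Bunk, Müller, Nuiten and Szabo [BMNS26] extend this description to principal $\infty$-bundles. They differentiate a classifying map $x\colon M\to X$ to an $L_\infty$-algebroid $T(M/X)$, and define a $p$-form connection as a splitting of $T(M/X)$ up to order $p$. Their theory rests on a differentiation and integration theorem [BMNS26, Theorem 3.2]. A complementary approach through simplicial principal bundles appears in [BJJ+26].

The original proof has two layers. The first is Nuiten's equivalence between formal moduli problems under $M$ and $L_\infty$-algebroids [Nui18, Nui19b]. This is a family version of the Lurie–Pridham theorem [Lur11, Pri10], and it relies on Lurie's smooth hypercoverings. The second layer extends a formal moduli problem to a stack. Here one takes another hypercovering, shows by a formal submersion theorem that it yields a formally smooth $\infty$-groupoid, and controls its colimit using realisation fibrations. This suggests the question:

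> Can one write down the integrating stack and check its deformation theory directly?

### 1.2 Summary of main results

**Differentiation and integration.** We answer this question by a direct proof of

**Theorem 1.1** (Theorem 3.1). *The relative tangent complex $T(M/X)=\operatorname{fib}(TM\to T_xX)$ lifts to a functor from stacks with deformation theory under $M$ to complete $L_\infty$-algebroids on $M$. This functor has a fully faithful left adjoint $\Phi$, and the functions on $\Phi\mathfrak g$ form the Chevalley–Eilenberg algebra of $\mathfrak g$.*

Theorem 3.1 also determines the essential image of $\Phi$. In [BMNS26] the image is described by a Schlessinger condition along all maps. Example 3.2 shows that this is too strong, even when $M$ is a point. The correct condition is the one along *proper* maps. We change nothing else in the statement.

The stack $\Phi\mathfrak g$ is the colimit of $\operatorname{Spec}\mathrm{CE}(\mathfrak h)$ over all *good* algebroids $\mathfrak h\to\mathfrak g$, those built from finitely many cells of positive degree. Two formal observations replace the two uses of hypercoverings.

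- Fully faithful functors reflect colimits. This produces the algebroid $T(M/X)$ (Lemma 3.5).
- Colimits of spaces are stable under pullback. This reduces the infinitesimal gluing property of the colimit to the universal property of one cell attachment (Proposition 3.8).

The one computation needed is the cotangent complex of $\mathrm{CE}(\mathfrak h)$ for good $\mathfrak h$ (Lemma 3.6).

**Connections on higher $\mathrm U(1)$-bundles.** Mapping the same colimit into $\mathrm B^n\mathrm U(1)$ gives the comparison theorem of [BMNS26].

**Theorem 1.2** (Theorem 4.1). *For every $x\colon M\to\mathrm B^n\mathrm U(1)$ and every $p$, the $\infty$-groupoids of Čech–Deligne and of derived geometric $p$-form connections on $x$ are canonically equivalent.*

The original argument computes the Atiyah algebroid, strictifies it, resolves it simplicially and solves the Maurer–Cartan equations [BMNS26, Section 5.1 and Appendices C–E]. Ours needs no model of the Atiyah algebroid.

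**Relation to earlier work.** Good objects and the computation in Lemma 3.6 come from [Lur11, Nui18, Nui19b]; we include a proof. For dg Lie algebras, Lemma 3.5 is the cellular presentation on which Le Grignou and Roca i Lucio base their proof of the Lurie–Pridham theorem [LGR23]. Our argument for it is close in spirit to the treatment of tangent spaces of sifted colimits in [GR17, Chapter 1]. Algebro-geometric counterparts of the passage from formal moduli problems to stacks appear in [GR17, Chapter 5] and [BMN25, Section 5]. The use of a sheafified Kan extension for $\Phi$, and of the exponential sequence for $\mathrm U(1)$, follows [BMNS26].

### 1.3 Outline of the paper

Section 2 collects the definitions and the background we import. Section 3 states the main theorem and establishes its three ingredients. Section 4 sets up the comparison of connections. The proofs of the two theorems are assembled in Appendices A and B.

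### 1.4 Notation and conventions

- Manifolds are Hausdorff, second countable and finite-dimensional. We fix $M$, put $R=C^\infty(M)$, and write $TM$ for the module of vector fields.
- Complexes are cohomological. *Connective* means that the cohomology lies in degrees $\leqslant0$, and *bounded* that it lies in finitely many degrees. The Dold–Kan space of $\tau^{\leqslant0}E$ is $\mathrm{DK}(E)$.
- A *ring* is a dg $C^\infty$-ring, and $\mathcal S$ is the $\infty$-category of spaces. Limits, colimits and tensor products are derived.
- $\mathrm{Perf}$ is the $\infty$-category of finite complexes of finitely generated projective $R$-modules in degrees $\leqslant 0$. Every connective module is a filtered colimit of these.

## 2 Deformation theory

### 2.1 Homotopical algebra of $L_\infty$-algebroids

Let $\mathrm{Agd}$ be the $\infty$-category of $L_\infty$-algebroids $\rho\colon\mathfrak g\to TM$ over $R$, localised at the quasi-isomorphisms. Let $E$ be a complex of $R$-modules with a flat connection. If $\mathfrak g$ is cofibrant as a dg module, its Chevalley–Eilenberg complex is
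$$\mathrm{CE}(\mathfrak g;E)=\prod_{k\geqslant0}\operatorname{Hom}_R\big(\operatorname{Sym}^k_R(\mathfrak g[1]),E\big).$$
In general we first resolve $\mathfrak g$. We write $c_k$ for the components of a cochain $c$, write $\overline{\mathrm{CE}}$ for the part with $k\geqslant1$, and omit $E$ when $E=R$.

We import two results from [Nui19a, Sections 3, 5 and 6]. Neither involves deformation theory.

**(L1)** Both $L_\infty$-algebroids and dg Lie algebroids form semi-model categories presenting $\mathrm{Agd}$. Their cofibrant objects are cofibrant dg modules. The $\infty$-category $\mathrm{Agd}$ is cocomplete. The forgetful functor $\mathrm{Agd}\to(\mathrm{Mod}_R)_{/TM}$ is conservative, preserves sifted colimits and has a left adjoint $\mathrm{Free}$.

**(L2)** If $\mathfrak g$ is cofibrant as a dg module, the $\infty$-morphisms out of $\mathfrak g$ are the strict maps out of a cofibrant resolution $Q\mathfrak g\to\mathfrak g$. Those with target $TM\ltimes E$ are the $1$-cocycles of $\overline{\mathrm{CE}}(\mathfrak g;E)$. The fibrant simplicial resolution $TM\ltimes C^*(\Delta^\bullet;E)$ thus gives a natural equivalence
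$$\operatorname{Map}(\mathfrak g,TM\ltimes E)\simeq\mathrm{DK}\big(\overline{\mathrm{CE}}(\mathfrak g;E)[1]\big).$$

Applying (L2) to all shifts of $E$ shows that $\mathrm{CE}(-;E)$ takes colimits to limits of complexes over $E$. The truncation $A(\mathfrak g)=\tau^{\leqslant0}\mathrm{CE}(\mathfrak g)$ is a ring, on which smooth functions act by Taylor expansion about the component $c_0$ [Nui18, Lemma 4.1.20]. Limits of rings are computed in connective complexes, so $A$ takes colimits to limits of rings over $R$.

### 2.2 Inf-manifolds

We use the following standard background [Joy19, Nui18]. Let $N$ be a manifold and $S=C^\infty(N)$. Passing from an $S$-module to its sheaf of $\mathcal O_N$-modules is exact. Taking global sections of such sheaves is exact and fully faithful. The composite is the *completion* $E\mapsto E^{\mathrm{cpl}}$, and we identify complete modules with sheaves. An algebroid is complete if its underlying module is. The same notions apply to nilpotent extensions of $S$ and to their modules.

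Derivations of a ring are corepresented by its cotangent complex. For a map that is surjective on $\mathrm H^0$, the relative cotangent complex is that of the underlying cdgas. Indeed, such a map is modelled by adjoining generators of negative degree only.

An *inf-manifold* is $U=\operatorname{Spec}B$, where $B$ is a complete bounded ring and $\mathrm H^0B$ is a nilpotent extension of some $C^\infty(N)$. We call $N=U_{\mathrm{red}}$ its reduction. The open subsets and covers of $U$ are those of $N$. Prestacks and stacks are presheaves and sheaves of spaces on inf-manifolds. Sheafification commutes with restriction to the open subsets of any $U$.

A *thickening* is a map of inf-manifolds whose ring map is surjective on $\mathrm H^0$ with nilpotent kernel. A *coefficient module* on $N$ is a complete, bounded, connective $S$-module $I$, and we put $N[I]=\operatorname{Spec}(S\oplus I)$. An *elementary square* is a pushout
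$$U'=U\sqcup_{N[I[1]]}N,\qquad\text{that is,}\qquad B'=B\times_{S\oplus I[1]}S, \tag{2.1}$$
formed from a map $B\to S\oplus I[1]$ over $S$ and the zero section. The fibre of $B'\to B$ is $I$. By the exactness above, $U'$ is an inf-manifold, and elementary squares restrict to elementary squares over open subsets of $N$. We recall the proof of the standard

**Lemma 2.2.** *Every thickening is a finite composite of maps $U\to U'$ as in (2.1).*

*Proof.* Model the thickening by a surjection $B'\to B$ with kernel $K$, and let $J$ be the nilradical of $\mathrm H^0B'$. Filter $K$ by its truncations. Refine this by filtering each $\mathrm H^{-m}K$ by the completions of the submodules $J^k\,\mathrm H^{-m}K$. We obtain a finite chain of dg ideals ending in an acyclic one. Each subquotient is acyclic or is a complete $S$-module placed in a single degree.

It remains to treat a square-zero extension $B_1\to B_0$ by such a module $I$. Pull it back to a quasi-free resolution of $B_0$ and lift the generators. The failure of this lift to commute with the differentials is a derivation into $I[1]$, which exhibits $B_1$ as in (2.1). ∎

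### 2.3 Tangent complexes and Schlessinger conditions

By [Lur17, Proposition 1.4.2.13] and [Lur18, Construction 17.5.1.1], the functor
$$\mathrm{Mod}_R\longrightarrow\operatorname{Fun}(\mathrm{Perf},\mathcal S),\qquad E\longmapsto\mathrm{DK}(E\otimes_R-) \tag{2.3}$$
is fully faithful. Its image consists of the functors $G$ with $G(0)\simeq*$ for which all the maps $G(P)\to\Omega G(P[1])$ are equivalences. The same holds with $S$ in place of $R$.

Call a prestack $X$ *cohesive* if it sends elementary squares to pullbacks. For $y\colon N\to X$, let $\operatorname{Der}_X(y;I)$ be the fibre of $X(N[I])\to X(N)$ over $y$. If $X$ is cohesive, this functor of $I$ determines by (2.3) an $S$-module, the *tangent complex* $T_yX$.

Suppose that $X$ is also a stack. Then the tangent complexes over the open subsets of $N$ form a sheaf, so $T_yX$ is complete. Writing $I$ as the colimit of the perfect connective modules over it gives a map $\mathrm{DK}(T_yX\otimes_SI)\to\operatorname{Der}_X(y;I)$. Its sheafification over $N$ is a map
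$$\mathrm{DK}\big((T_yX\otimes_SI)^{\mathrm{cpl}}\big)\longrightarrow\operatorname{Der}_X(y;I). \tag{2.4}$$
The *tangent representability* condition of [BMNS26, Section 2.4], written out fibrewise, says that (2.4) is always an equivalence.

**Definition 2.5.** A prestack $X$ satisfies the *Schlessinger condition along $U\to Z$* if
$$X(Z\sqcup_UU')\simeq X(Z)\times_{X(U)}X(U')$$
for every thickening $U\to U'$. A stack with tangent representability is called

- *dt*, or a *stack with deformation theory*, if this holds along all maps whose ring map is surjective on $\mathrm H^0$;
- *pdt* if it holds along all maps with proper reduction;
- *qcdt* if it holds along all maps.

The first and third notions are those of [BMNS26]. A smooth map that is surjective on functions is proper, since some proper function factors through it. Hence qcdt $\Rightarrow$ pdt $\Rightarrow$ dt $\Rightarrow$ cohesive.

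For a smooth map $h\colon N\to K$, restriction of scalars $h_*$ satisfies $K[h_*I]=K\sqcup_NN[I]$. For each $y\colon K\to X$ we obtain a map
$$\operatorname{Der}_X(y;h_*I)\longrightarrow\operatorname{Der}_X(yh;I). \tag{2.6}$$

**Lemma 2.7.**

1. *A cohesive prestack $X$ satisfies the Schlessinger condition along all maps with reduction $h$ if and only if (2.6) is an equivalence for all $y$ and $I$.*
2. *A map of cohesive prestacks is an equivalence if it is one on every $N[I]$.*

*Proof.* Assertion (2) follows from Lemma 2.2 applied to $U_{\mathrm{red}}\to U$. In (1), necessity is the case of the thickening $N\to N[I]$.

For sufficiency, let $U\to Z$ have reduction $h$. By Lemma 2.2 and pasting, we may assume that $U'=U\sqcup_{N[J]}N$ is elementary, with $J=I[1]$. The composite $N[J]\to U\to Z$ factors through $K[h_*J]$, so $Z\sqcup_UU'=Z\sqcup_{K[h_*J]}K$ is elementary too. By hypothesis, $X(K)\simeq X(K[h_*J])\times_{X(N[J])}X(N)$. Therefore
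$$X(Z\sqcup_UU')\simeq X(Z)\times_{X(N[J])}X(N)\simeq X(Z)\times_{X(U)}X(U').\qquad∎$$

## 3 Lie differentiation and integration

### 3.1 The main theorem

For a stack $X$ under $M$, we write $M\simeq X_{\mathrm{red}}$ if $M\to X$ is an equivalence on all smooth manifolds.

**Theorem 3.1.** *Let $M$ be a smooth manifold.*

1. *For a dt stack $x\colon M\to X$, the module $T(M/X)=\operatorname{fib}(TM\to T_xX)$ over $TM$ lifts naturally to a complete $L_\infty$-algebroid. The resulting functor $\mathrm{St}^{\mathrm{dt}}_{M/}\to\mathrm{Agd}^{\mathrm{cpl}}$ has a fully faithful left adjoint $\Phi$.*
2. *The essential image of $\Phi$ consists of the pdt stacks with $M\simeq X_{\mathrm{red}}$. In particular, it contains all qcdt stacks with $M\simeq X_{\mathrm{red}}$.*
3. *For $X$ in this image, there is an equivalence of cdgas $\Gamma(X,\mathcal O_X)\simeq\mathrm{CE}(T(M/X))$.*

The proof is assembled in Appendix A. In [BMNS26] every stack in the image is asserted to be qcdt. This is ruled out by

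**Example 3.2.** Let $X$ be a qcdt stack with a point $x$, and let $h\colon\mathbb N\to*$ collapse a countable discrete manifold. By (2.4), (2.6) and descent,
$$\mathrm{DK}(T_xX\otimes\mathbb R^{\mathbb N})\simeq\operatorname{Der}_X(x;\mathbb R^{\mathbb N})\simeq\operatorname{Der}_X\big(xh;C^\infty(\mathbb N)\big)\simeq\prod_{\mathbb N}\mathrm{DK}(T_xX).$$
Put $H=\mathrm H^{-1}(T_xX)=\mathrm H^0(T(*/X))$. On $\pi_1$, the display says that $H\otimes\mathbb R^{\mathbb N}\to H^{\mathbb N}$ is bijective. Every sequence in the image spans a finite-dimensional space, so $\dim H<\infty$.

On the other hand, every Lie algebra $\mathfrak g$ is a complete algebroid over the point, so $\mathfrak g\simeq T(*/\Phi\mathfrak g)$ by full faithfulness. Thus $\Phi\mathfrak g$ is not qcdt when $\dim\mathfrak g=\infty$. ◁

### 3.2 Good algebroids

Put $T\mathfrak g=\operatorname{cofib}(\rho\colon\mathfrak g\to TM)$. By (L1), the functor $T\colon\mathrm{Agd}\to\mathrm{Mod}_R$ is conservative and preserves sifted colimits. For $P\in\mathrm{Perf}$, let $\mathfrak f(P)$ be the free algebroid on the zero map $P^\vee[-1]\to TM$. It is the free $R$-linear dg Lie algebra on $P^\vee[-1]$, and by adjunction
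$$\operatorname{Map}(\mathfrak f(P),\mathfrak g)\simeq\mathrm{DK}(T\mathfrak g\otimes_RP). \tag{3.3}$$
A *cell attachment* is a pushout along $\mathfrak f(P[1])\to\mathfrak f(0)=0$,
$$\mathfrak h'=\mathfrak h\sqcup_{\mathfrak f(P[1])}0. \tag{3.4}$$
An algebroid is *good* if it is obtained from $0$ by finitely many cell attachments. Good algebroids span an essentially small full subcategory $\mathcal G\subset\mathrm{Agd}$, which contains $\mathfrak f(P)=0\sqcup_{\mathfrak f(P[1])}0$.

**Lemma 3.5.** *The functor $\mathfrak g\mapsto\operatorname{Map}(-,\mathfrak g)$ identifies $\mathrm{Agd}$ with the $\infty$-category of presheaves $F$ on $\mathcal G$ that satisfy $F(0)\simeq*$ and send cell attachments to pullbacks. In particular, $\mathfrak g\simeq\operatorname{colim}_{\mathfrak h\in\mathcal G_{/\mathfrak g}}\mathfrak h$.*

*Proof.* For such an $F$, the functor $P\mapsto F(\mathfrak f(P))$ corresponds under (2.3) to a module $TF$. By induction on cells, $F\mapsto TF$ is conservative. By (3.3), it sends $\operatorname{Map}(-,\mathfrak g)$ to $T\mathfrak g$. So the functor in the statement is conservative. It has the left adjoint $F\mapsto\operatorname{colim}_{\mathcal G_{/F}}\mathfrak h$, and it suffices to show that the unit is an equivalence after applying $T$.

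Like any presheaf, $F$ is the pointwise colimit of the $\operatorname{Map}(-,\mathfrak h)$ over $\mathcal G_{/F}$. Restrict this colimit along $\mathfrak f$. Since (2.3) is fully faithful, it reflects colimits, and so
$$TF\simeq\operatorname{colim}_{\mathcal G_{/F}}T\mathfrak h .$$
For good $\mathfrak h$ and $\mathfrak k$, induction on the cells of $\mathfrak k$ shows that $\mathfrak h\sqcup\mathfrak k$ is good and that $F(\mathfrak h\sqcup\mathfrak k)\simeq F(\mathfrak h)\times F(\mathfrak k)$. Hence $\mathcal G_{/F}$ has finite coproducts and is sifted. The right-hand side of the display is therefore $T(\operatorname{colim}\mathfrak h)$. ∎

**Lemma 3.6.**

1. *There is a natural equivalence $A(\mathfrak f(P))\simeq R\oplus P$. For good $\mathfrak h$ we have $A(\mathfrak h)\simeq\mathrm{CE}(\mathfrak h)$, and $M_{\mathfrak h}=\operatorname{Spec}A(\mathfrak h)$ is an inf-manifold with reduction $M$. The functor $\mathfrak h\mapsto M_{\mathfrak h}$ sends cell attachments to elementary squares.*
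2. *Let $I=\operatorname{colim}P_\alpha$ be a filtered colimit of objects of $\mathrm{Perf}$, with $I$ bounded. For good $\mathfrak h$, the functor $A$ induces an equivalence*
$$\operatorname{colim}_\alpha\operatorname{Map}(\mathfrak f(P_\alpha),\mathfrak h)\simeq\operatorname{Map}_{/R}(A(\mathfrak h),R\oplus I).$$

*Proof.* By induction on cells, a good $\mathfrak h$ has a cofibrant dg Lie model with zero anchor, whose graded Lie algebra is free on a finitely generated projective module in positive degrees. Indeed, for such a model $T\mathfrak h=TM\oplus\mathfrak h[1]$. Since $\mathrm H^1(TM\otimes P)=0$, equation (3.3) shows that every attaching map comes from a chain map $P^\vee[-2]\to\mathfrak h$. The pushout (3.4) then adjoins the generators $P^\vee[-1]$.

Fix such a model and put $W=\mathfrak h^\vee[-1]$. This is a complex of finitely generated projective modules in degrees $\leqslant0$. Thus $\mathrm{CE}(\mathfrak h)=\widehat{\operatorname{Sym}}_RW$ lies in degrees $\leqslant 0$ and equals $A(\mathfrak h)$, which we abbreviate to $A$.

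(1) The reduced homology of a free Lie algebra is its shifted module of generators. So $c\mapsto(c_0,c_1|_{P^\vee})$ is an equivalence of rings $A(\mathfrak f(P))\to R\oplus P$. Since $A(-)$ takes pushouts to pullbacks, it takes (3.4) to (2.1). The rest follows by induction on cells.

(2) We first compute $L=L_A\otimes_AR$. The sub-cdga $A'=\operatorname{Sym}_RW$ of $A$ is cofibrant over $R$, so $L_{R/A'}\simeq W[1]$. As $\operatorname{Sym}_RW^{<0}$ is finitely generated projective in each degree, we have $A=A'\otimes_{\operatorname{Sym}W^0}\widehat{\operatorname{Sym}}\,W^0$. The Koszul resolution of $R$ gives
$$R\otimes_{A'}A\simeq R\otimes_{\operatorname{Sym}W^0}\widehat{\operatorname{Sym}}\,W^0\simeq R .$$
Base change now yields $L_{R/A}\simeq W[1]$. The transitivity sequence of $A\to R$ splits, so $L\simeq\Omega^1(M)\oplus W$, with universal derivation $a\mapsto(\mathrm da_0,a_1)$.

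Both $L$ and $L^\vee=TM\oplus\mathfrak h[1]$ are cofibrant dg modules, the latter by (L1). If we represent $I$ by a complex with finitely many non-zero terms, then $L^\vee\otimes_RI\to\operatorname{Hom}_R(L,I)$ is an isomorphism. Hence
$$\operatorname{Map}_{/R}(A,R\oplus I)\simeq\mathrm{DK}(L^\vee\otimes_RI)\simeq\operatorname{colim}_\alpha\operatorname{Map}_{/R}(A,R\oplus P_\alpha).$$

It remains to treat perfect $I$. By (2.3) and (3.3), the map in (2) is then induced by a module map $\theta\colon T\mathfrak h\to L^\vee$. Both modules are $TM\oplus\mathfrak h[1]$, and we compute $\theta$ on cohomology.

A cocycle $z\in\mathfrak h^{m+1}$ is represented by a strict map $\mathfrak f(R[m])\to\mathfrak h$. The induced derivation is $a\mapsto\pm a_1(z)$, so $\theta[z]=\pm[z]$.

For $v\in TM$, let $\mathfrak z$ be the free algebroid on the acyclic complex with basis $e,\mathrm de$, where $|e|=0$ and $\rho(e)=v$. The classes of $\mathrm de$ and $v$ agree in $T\mathfrak z$. So $v$ is represented by the zigzag
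$$\mathfrak f(R)\xrightarrow{\ \mathrm de\ }\mathfrak z\xleftarrow{\ \sim\ }0\longrightarrow\mathfrak h .$$
Every $0$-cocycle $c\in\mathrm{CE}(\mathfrak z)$ satisfies $c_1(\mathrm de)=\pm v(c_0)$. The induced derivation is therefore $a\mapsto\pm v(a_0)$, so $\theta(v)=\pm v$. Thus $\theta$ is an equivalence. ∎

We fix the sign of the equivalence $A(\mathfrak f(P))\simeq R\oplus P$ so that $\theta(v)=v$.

### 3.3 The integrating prestack

For any $\mathfrak g\in\mathrm{Agd}$, form the colimit of prestacks
$$\Pi\mathfrak g=\operatorname{colim}_{\mathfrak h\in\mathcal G_{/\mathfrak g}}M_{\mathfrak h}. \tag{3.7}$$
The index category has the initial object $0$, so it is weakly contractible. Hence (3.7) is also the colimit in prestacks under $M=M_0$.

**Proposition 3.8.** *The prestack $\Pi\mathfrak g$ is cohesive, and $\Pi\mathfrak g(N)\simeq C^\infty(N,M)$ for every manifold $N$. There is an equivalence*
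$$\operatorname{Der}_{\Pi\mathfrak g}(f;I)\simeq\mathrm{DK}(T\mathfrak g\otimes_RI),$$
*natural in $f\colon N\to M$ and in the coefficient module $I$. For $f=\mathrm{id}$ and $I=P\in\mathrm{Perf}$, it is given by the tautological map $\operatorname{Map}(\mathfrak f(P),\mathfrak g)\to\operatorname{Map}_{M/}(M[P],\Pi\mathfrak g)$.*

*Proof.* On $N$, the diagram (3.7) is constant with value $C^\infty(N,M)$. This computes $\Pi\mathfrak g(N)$.

Fix $f\colon N\to M$, and use it to view each $A(\mathfrak h)$ as a ring over $S=C^\infty(N)$. Every ring $B$ over $S$ defines a functor
$$H_B\colon\mathcal G\to\mathcal S,\qquad H_B(\mathfrak h)=\operatorname{Map}_{/S}(A(\mathfrak h),B),$$
and $B\mapsto H_B$ preserves limits. For any $H\colon\mathcal G\to\mathcal S$, put $\Lambda H=\operatorname{colim}_{\mathcal G_{/\mathfrak g}}H$. When $\operatorname{Spec}B$ has reduction $N$, the fibre of $\Pi\mathfrak g(\operatorname{Spec}B)$ over $f$ is $\Lambda H_B$.

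The functor $\Lambda$ preserves colimits. For good $\mathfrak k$, it sends $H^{\mathfrak k}=\operatorname{Map}(\mathfrak k,-)$ to $\operatorname{Map}(\mathfrak k,\mathfrak g)$. Write the $R$-module underlying $I$ as a filtered colimit of objects $P_\alpha\in\mathrm{Perf}$. Since $R\times_S(S\oplus I)=R\oplus I$, Lemma 3.6(2) gives
$$H_{S\oplus I}\simeq\operatorname{colim}_\alpha H^{\mathfrak f(P_\alpha)}.$$
Applying $\Lambda$ and (3.3) proves the assertions about $\operatorname{Der}$.

For cohesiveness, put $D=H_{S\oplus I[1]}\simeq\operatorname{colim}_\alpha H^{\mathfrak f(P_\alpha[1])}$, pointed by the zero section. We claim that for *every* map $H\to D$ in $\operatorname{Fun}(\mathcal G,\mathcal S)$, the map
$$\Lambda(H\times_D*)\longrightarrow\Lambda H\times_{\Lambda D}*$$
is an equivalence. The case $H=H_B$ is what we need.

Colimits of spaces are stable under pullback, so both sides preserve colimits in $H\in\operatorname{Fun}(\mathcal G,\mathcal S)_{/D}$. We may therefore assume that $H=H^{\mathfrak k}$. By the Yoneda lemma, $H\to D$ then factors through some stage $\alpha_0$ of the colimit. Restrict to the indices under $\alpha_0$. Since filtered colimits commute with pullbacks, we may assume that $D=H^{\mathfrak f(P[1])}$.

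Now $H\times_D*=H^{\mathfrak k'}$ for the good algebroid $\mathfrak k'=\mathfrak k\sqcup_{\mathfrak f(P[1])}0$. The claim has become the statement that $\operatorname{Map}(-,\mathfrak g)$ sends this pushout to a pullback. ∎

## 4 Connections on higher $\mathrm U(1)$-bundles

An *order $p$ morphism* from $TM$ to $\mathfrak g$ is defined like an $\infty$-morphism, with the Chevalley–Eilenberg coalgebra of $TM$ replaced by its subcoalgebra of word length $\leqslant p$. Such morphisms are the strict maps out of a cofibrant $L_\infty$-algebroid $Q^{(p)}TM$ [Nui19a, Section 5]. In [BMNS26], the space of $p$-form connections on $x\colon M\to X$ is defined as
$$\operatorname{Con}_p(x)=\operatorname{Map}\big(Q^{(p)}TM,\,T(M/X)\big).$$

Write $\mathrm U(1)=\mathbb R/\mathbb Z$. The Deligne complex is the complex of sheaves
$$\Omega^{\leqslant p}/\mathbb Z=\big(\mathrm U(1)\to\Omega^1\to\dots\to\Omega^p\big)$$
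in degrees $0,\dots,p$. For $x\colon M\to\mathrm B^n\mathrm U(1)$, the space $\operatorname{Con}^{\check{\mathrm C}\mathrm D}_p(x)$ of Čech–Deligne connections is the fibre over $x$ of
$$\mathrm{DK}\big(\mathrm R\Gamma(M,\Omega^{\leqslant p}/\mathbb Z)[n]\big)\longrightarrow\mathrm{DK}\big(\mathrm R\Gamma(M,\mathrm U(1))[n]\big).$$
Computing $\mathrm R\Gamma$ with a good open cover gives the model of [BMNS26, Section 5.2]. For $p>n$, the cocycle condition includes flatness, as it does there.

**Theorem 4.1.** *For every $x\colon M\to\mathrm B^n\mathrm U(1)$ and every $p\geqslant0$, there is a canonical equivalence $\operatorname{Con}^{\check{\mathrm C}\mathrm D}_p(x)\simeq\operatorname{Con}_p(x)$.*

The proof is in Appendix B. Its only additional input is

**Lemma 4.2.** *Let $\mathfrak q=Q^{(p)}TM$, and let $u$ be the universal order $p$ morphism from $TM$ to $\mathfrak q$. For every $E$ as in Section 2.1, the pullback $u^*\colon\mathrm{CE}(\mathfrak q;E)\to\Omega^{\leqslant p}(M;E)$ is a quasi-isomorphism.*

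*Proof.* The map $u^*$ is the identity on the component $c_0$, so we may pass to reduced complexes. Put $E_\bullet=C^*(\Delta^\bullet;E)$. The strict maps $\mathfrak q\to TM\ltimes E_\bullet$ are the $1$-cocycles of $\Omega^{1\leqslant*\leqslant p}(M;E_\bullet)$. The $\infty$-morphisms are the $1$-cocycles of $\overline{\mathrm{CE}}(\mathfrak q;E_\bullet)$.

The inclusion of the first simplicial set into the second is a weak equivalence, because $Q\mathfrak q\to\mathfrak q$ is a weak equivalence of cofibrant objects. The map $u^*$ is a retraction of this inclusion, hence also a weak equivalence. Now apply this to all shifts of $E$. ∎

## A Proof of Theorem 3.1

**Differentiation.** Let $x\colon M\to X$ be a dt stack. By Lemmas 3.5 and 3.6(1), there is an algebroid $\mathfrak a$, functorial in $X$, with
$$\operatorname{Map}(\mathfrak h,\mathfrak a)\simeq\operatorname{Map}_{M/}(M_{\mathfrak h},X)\qquad(\mathfrak h\in\mathcal G).$$
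Taking $\mathfrak h=\mathfrak f(P)$ gives $T\mathfrak a\simeq T_xX$. The map $0\to\mathfrak a$ corresponds to the composite
$$\operatorname{Map}(\mathfrak h,0)\to\operatorname{Map}_{M/}(M_{\mathfrak h},M)\to\operatorname{Map}_{M/}(M_{\mathfrak h},X).$$
Since $\theta(v)=v$, it induces the derivative $TM\to T_xX$ of $x$ on applying $T$. So the module over $TM$ underlying $\mathfrak a$ is $\operatorname{fib}(TM\to T_xX)$, which is complete. We put $T(M/X)=\mathfrak a$.

**Integration.** For any $\mathfrak g\in\mathrm{Agd}$, let $\Phi\mathfrak g$ be the sheafification of $\Pi\mathfrak g$. The four corners of an elementary square have the same reduction $N$, and sheafification over $N$ is left exact. It also commutes with $\mathrm{DK}$, as one checks on stalks. Proposition 3.8 therefore shows that $\Phi\mathfrak g$ is cohesive, that $M\simeq(\Phi\mathfrak g)_{\mathrm{red}}$, and that naturally in $f$ and $I$,
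$$\operatorname{Der}_{\Phi\mathfrak g}(f;I)\simeq\mathrm{DK}\big((T\mathfrak g\otimes_RI)^{\mathrm{cpl}}\big). \tag{A.1}$$
Here the completion is taken over $N$. Thus $T_f\Phi\mathfrak g\simeq(T\mathfrak g\otimes_RS)^{\mathrm{cpl}}$, and (2.4) is an equivalence.

For smooth maps $N\xrightarrow{h}K\to M$, formula (A.1) identifies (2.6) with the image under $\mathrm{DK}$ of the projection map
$$(T\mathfrak g\otimes_Rh_*I)^{\mathrm{cpl}}\longrightarrow h_*\big((T\mathfrak g\otimes_RI)^{\mathrm{cpl}}\big). \tag{A.2}$$
The direct image $h_*$ is exact on sheaves of $\mathcal O_N$-modules. If $h$ is proper, it also preserves direct sums, because sections over compact sets do. Both sides of (A.2), viewed as sheaves on $K$, then preserve colimits in the module $T\mathfrak g$. They agree on $R$, so (A.2) is an equivalence. By Lemma 2.7(1), the stack $\Phi\mathfrak g$ is pdt.

**Adjunction.** For every $\mathfrak g\in\mathrm{Agd}$ and every dt stack $X$ under $M$, Lemma 3.5 gives
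$$\operatorname{Map}_{M/}(\Phi\mathfrak g,X)\simeq\lim_{\mathfrak h\to\mathfrak g}\operatorname{Map}_{M/}(M_{\mathfrak h},X)\simeq\operatorname{Map}\big(\mathfrak g,T(M/X)\big). \tag{A.3}$$
By (A.1) and the last assertion of Proposition 3.8, the unit $\mathfrak g\to T(M/\Phi\mathfrak g)$ induces the completion map $T\mathfrak g\to(T\mathfrak g)^{\mathrm{cpl}}$. It is therefore an equivalence when $\mathfrak g$ is complete. This proves (1).

**Essential image.** We have seen that $\Phi\mathfrak g$ is pdt with reduction $M$. Conversely, let $x\colon M\to X$ be pdt with $M\simeq X_{\mathrm{red}}$, and let $\varepsilon\colon\Phi T(M/X)\to X$ be the counit. It is an equivalence on smooth manifolds. By the triangle identity it is an equivalence on tangent complexes at $x$, and so by (2.4) on each $\operatorname{Der}(x;I)$. Both stacks are pdt, so (2.6) shows that $\varepsilon$ is an equivalence on tangent complexes at $xf$ for every proper $f\colon N\to M$.

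Tangent complexes are local on $N$, and every smooth map is locally a restriction of a proper one. To see this, take a chart $\mathbb R^d\subset N$ and precompose with the projection $S^d\to\mathbb R^d$, which is a diffeomorphism near a pole. Hence $\varepsilon$ is an equivalence on tangent complexes at every $xf$. By (2.4) and Lemma 2.7(2), it is an equivalence. This proves (2).

**Functions.** Since $\mathcal O$ is a sheaf and $\mathrm{CE}$ takes weakly contractible colimits to limits, Lemmas 3.5 and 3.6(1) give
$$\Gamma(\Phi\mathfrak g,\mathcal O)\simeq\lim_{\mathfrak h\to\mathfrak g}\mathrm{CE}(\mathfrak h)\simeq\mathrm{CE}(\mathfrak g).$$
This proves (3). ∎

**Remark A.4.** The left adjoint of [BMNS26] is also given by $\operatorname{Spec}\mathrm{CE}$ on a dense subcategory of good algebroids [BMNS26, Appendix B]. So the two adjunctions agree. Moreover, Lemma 2.7(1) shows that $\Phi\mathfrak g$ is qcdt exactly when (A.2) is an equivalence for all smooth maps and all $I$. This holds, for example, if $\mathfrak g$ is a finite complex of vector bundles. ◁

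## B Proof of Theorem 4.1

The abelian group $\mathbb R$ represents $U\mapsto\mathrm{DK}(\mathcal O(U))$. Extending stacks from manifolds to inf-manifolds preserves colimits and finite products, so $\mathrm U(1)$ remains the quotient $\mathbb R/\mathbb Z$. Delooping gives
$$\mathrm B^n\mathrm U(1)(U)\simeq\mathrm{DK}\big(\mathrm R\Gamma(U_{\mathrm{red}},\mathcal O_U/\mathbb Z)[n]\big), \tag{B.1}$$
where $\mathcal O_U/\mathbb Z$ is the cofibre of the unit. Both $\mathrm R\Gamma(U_{\mathrm{red}},\mathbb Z)$ and $\mathcal O(U)$ send pushouts along thickenings to pullbacks, and $\operatorname{Der}(y;I)\simeq\mathrm{DK}(I[n])$. So $\mathrm B^n\mathrm U(1)$ is a dt stack.

For $\mathfrak g\in\mathrm{Agd}$, let $\mathcal{CE}(\mathfrak g)$ be the presheaf of cdgas $V\mapsto\mathrm{CE}(\mathfrak g;C^\infty(V))$ on $M$. For good $\mathfrak h$, this is the structure sheaf of $M_{\mathfrak h}$. Indeed, the proof of Lemma 3.6(1), with coefficients in $C^\infty(V)$, produces the restrictions to $V$ of the elementary squares that build $M_{\mathfrak h}$.

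For general $\mathfrak g$, Lemma 3.5 and (L2) give $\mathcal{CE}(\mathfrak g)\simeq\lim_{\mathfrak h\to\mathfrak g}\mathcal{CE}(\mathfrak h)$. The limit of the constant diagram $\mathbb Z$ is $\mathbb Z$, since the index category is weakly contractible. Limits commute with cofibres of complexes of sheaves, with $\mathrm R\Gamma$ and with $\mathrm{DK}$. Hence (3.7) and (B.1) yield, naturally in $\mathfrak g$,
$$\operatorname{Map}\big(\Phi\mathfrak g,\mathrm B^n\mathrm U(1)\big)\simeq\mathrm{DK}\big(\mathrm R\Gamma(M,\mathcal{CE}(\mathfrak g)/\mathbb Z)[n]\big). \tag{B.2}$$

Now take $\mathfrak q=Q^{(p)}TM$. Lemma 4.2 with $E=C^\infty(V)$ gives an equivalence $\mathcal{CE}(\mathfrak q)\simeq\Omega^{\leqslant p}$. It preserves the unit and the projection to $\mathcal{CE}(0)=\mathcal O_M$. So (B.2), applied to $0\to\mathfrak q$, identifies the restriction map
$$\operatorname{Map}\big(\Phi\mathfrak q,\mathrm B^n\mathrm U(1)\big)\longrightarrow\operatorname{Map}\big(M,\mathrm B^n\mathrm U(1)\big)$$
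with the map whose fibre over $x$ defines $\operatorname{Con}^{\check{\mathrm C}\mathrm D}_p(x)$. By (A.3), this fibre is $\operatorname{Con}_p(x)$. ∎
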